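\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title[Absence of wandering domains: a short proof]{A short proof of the absence of
wandering domains\\ for some real entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mihaljevi\'c-Brandt and Rempe-Gillen proved that a real transcendental entire function
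with a bounded and real singular set has no wandering domains if it satisfies a sector
condition. We give a short proof of this theorem.

Bounded orbits are excluded by a version of Ye's area argument that uses only simply
connected domains, so that Koebe's theorem takes the place of punctured spheres and the
Gauss--Bonnet formula. Unbounded orbits are excluded by a normal family argument.

The latter also reproves, with one hypothesis fewer, the companion theorem on functions
whose singular values escape uniformly.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Fatou set} $F(f)$ of a transcendental entire function $f$ is the largest open
set on which the iterates of $f$ form a normal family. Each component $W$ of $F(f)$ is
mapped by $f^n$ into a component $W_n$, and $W$ is a \emph{wandering domain} if the
$W_n$ are pairwise distinct.

Rational maps have no such components \cite{Sul85}, and neither do entire functions
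whose set $S(f)$ of singular values is finite \cite{EL92,GK86}. Boundedness of $S(f)$ is
not enough: Bishop \cite{Bis15} constructed wandering domains in the class $\B$ of
transcendental entire functions with this property. For real functions,
Mihaljevi\'c-Brandt and Rempe-Gillen \cite[Theorem~1.3]{MR13} obtained the following
criterion. Our purpose is to give a simpler proof of it.

\begin{thm}\label{thm:main}
Suppose that $f\in\B$ is real on the real axis and has only real singular values, and
that for some $r,K>0$
\begin{equation}\label{eq:sector}
 \frac{|f'(x)|}{|f(x)|}\le K\,\frac{\log|f(x)|}{|x|}
 \qquad\text{for all $x\in\R$ with $|x|>r$ and $|f(x)|>r$.}
\end{equation}
Then $F(f)$ has no wandering component.
\end{thm}

Bounded and unbounded orbits require different arguments. In \cite{MR13}, bounded orbits
were excluded by means of deep rigidity results from real dynamics \cite{RvS15}. These
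can now be avoided. Ye \cite{Ye26a} recently proved Sullivan's theorem by comparing
hyperbolic areas. His method led Prochorov, Rempe and Waterman \cite{PRW26}, Drach,
Pardo-Sim\'on and U\v{c}akar \cite{DPU26}, and Ye himself \cite{Ye26b} to the following
theorem.

\begin{thm}\label{thm:bounded}
Every orbit in a wandering domain of a transcendental entire function is unbounded.
\end{thm}

The simplest earlier route to Theorem~\ref{thm:main} that we know combines one of these
proofs with the treatment of unbounded orbits in \cite{MR13}. We shorten both halves,
and prove both in full.

The existing proofs of Theorem~\ref{thm:bounded} work in finitely punctured planes.
They construct invariant sets of punctures, show that the resulting metrics converge,
account for critical values by the Gauss--Bonnet formula, compare metrics locally, and
extend subharmonic functions across the punctures. None of these steps is needed here.
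We use the explicit sets \eqref{eq:Xm}, whose components are simply connected. Their
hyperbolic densities are therefore comparable to the reciprocal of the distance to the
boundary, and the required comparison of metrics reduces to the fact that $f$ is
Lipschitz on a disc. This is the main new point. The plan of bounding the area lost
along a wandering orbit is Ye's. Estimating the loss by the Laplacian of a subharmonic
function, and applying the estimate to large hyperbolic discs, are ideas that we take
from \cite[Sections~3 and~4]{PRW26}; see also \cite{DPU26,Ye26b}.

For unbounded orbits, \cite{MR13} uses estimates on relative hyperbolic densities
(Proposition~3.4 and Theorem~4.1 there), a lemma that forces accumulation at a singular
value (Lemma~5.1), and the Ahlfors distortion theorem. We use instead one normal family
argument and Koebe's theorem. The principle behind this argument, that a wandering
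domain eventually contains large hyperbolic discs of the complement of the postsingular
set, is known; compare \cite[Lemma~3]{Ber95}, \cite[Theorem~7.1]{MR13} and
\cite{BFJK20}. The same argument gives the other criterion of \cite{MR13}.

\begin{thm}\label{thm:escaping}
Let $f\in\B$, with $f^n\to\infty$ uniformly on $S(f)$. Suppose that there are a closed
set $A$ containing $S(f)\cup f(A)$ and constants $\eps>0$, $c\in(0,1)$ such that
$\dist(f(z),S(f))>\eps$ whenever $x\in A$ is sufficiently large and $|z-x|<c|x|$.
Then $F(f)$ has no wandering component.
\end{thm}

\begin{remark}
In \cite[Theorem~1.2]{MR13} it is also assumed that every component of $A$ is unbounded.
\end{remark}

Section~\ref{sec:exp} is an illustration and is not used later.
Theorem~\ref{thm:main} is proved in Sections~\ref{sec:area}--\ref{sec:real}, and
Theorem~\ref{thm:escaping} in Section~\ref{sec:further}.

\subsection*{Notation}
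We write $D_t(z)$ for the open disc of radius $t$ about $z$, and $\D=D_1(0)$. Distances
and diameters are Euclidean unless stated otherwise, and integrals are taken with
respect to Lebesgue measure. The set $S(f)$ is the smallest closed set over whose
complement $f$ is a covering map; it contains all critical values.

Given a point $w$ of a wandering domain $W$, we put $w_n=f^n(w)$. (Since $f^n(W)$ omits
at most one point of $W_n$ \cite{BR95}, it makes no difference whether wandering is
defined using the sets $W_n$ or, as in \cite{MR13}, the sets $f^n(W)$.) Every limit
function of the iterates on $W$ is constant: by Hurwitz's theorem, a value of a
nonconstant limit would lie in infinitely many $W_n$. Hence, along any subsequence,
\begin{equation}\label{eq:constant}
 w_n\to b\quad\Longrightarrow\quad f^n\to b\ \text{ locally uniformly on $W$.}
\end{equation}
Beyond classical function theory, our proofs use only two standard facts about the
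class $\B$.

\begin{prop}[{\cite[Section~2 and Theorem~1]{EL92}}]\label{prop:EL}
Let $f\in\B$ and $S(f)\subset D_R(0)$.
\begin{enumerate}
\item[(a)] Each component of $\{|f|>R\}$ is simply connected, and is mapped conformally
onto the half-plane $\{\re\zeta>\log R\}$ by any branch of $\log f$.
\item[(b)] No orbit in $F(f)$ tends to infinity.
\end{enumerate}
\end{prop}

\section{The exponential map as a model}\label{sec:exp}

The normal family argument is easiest to see for $f=\exp$. Let us show that an orbit in
a wandering domain $W$ cannot accumulate at the singular value $0$, which is the central
step of \cite[Section~2]{MR13}.

Suppose that $w_{n+1}\to0$, and hence $\re w_n\to-\infty$, along a subsequence. Real
orbits escape, so the orbit of $w$ lies in $U=\C\setminus[0,\infty)$. Let
$\phi_n\colon U\to U$ be the branch of $f^{-n}$ that sends $w_n$ to $w$, and put
$\psi_n(\zeta)=\phi_n(|w_n|\zeta)$. After passing to a further subsequence, $w_n/|w_n|$
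converges in $U$, and $\psi_n$ converges to a map $\psi$ that takes the value $w$.
Unless $\psi$ is constant, Hurwitz's theorem shows that $\psi(U)$ is a domain on which
all iterates omit $[0,\infty)$. In either case $\psi(U)\subset W$. Now
\eqref{eq:constant} gives
\[ e^{i|w_n|}=f^{n+1}(\psi_n(i))\to0, \]
which is absurd.

\section{An estimate on hyperbolic area}\label{sec:area}

\subsection*{Standard facts}
If an open set $X\subset\C$ omits at least two points, then $\rho_X$ and $d_X$ denote
its hyperbolic density and distance. They are defined componentwise, and points in
different components are at infinite distance. The curvature is $-1$; that is,
$\Delta\log\rho_X=\rho_X^2$. Holomorphic maps do not increase hyperbolic distances
(Pick's theorem), and
\begin{equation}\label{eq:koebe}
 \frac{1}{2\dist(z,\partial X)}\le\rho_X(z)\le\frac{2}{\dist(z,\partial X)},
\end{equation}
where the first inequality requires the components of $X$ to be simply connected; see
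\cite[Theorems~8.2 and~8.6]{BM07}. We also recall that the distributional Laplacian of a
subharmonic function is a positive measure \cite[Section~3.7]{Ran95}.

\subsection*{The loss of area}
For a density $\rho$, write $f^*\rho=|f'|\cdot(\rho\circ f)$.

\begin{lem}\label{lem:area}
For every nonconstant entire function $f$ there is a constant $C$ with the following
property. Let $X\subset D_4(0)$ be an open set with simply connected components such
that
\begin{equation}\label{eq:invariance}
 |z|\le3\ \text{ and }\ f(z)\in\overline X\quad\Longrightarrow\quad z\in X.
\end{equation}
Then $\rho=\rho_X$ satisfies
\[ \int_{\D\cap f^{-1}(X)}\max\bigl(\rho^2-(f^*\rho)^2,\,0\bigr)\le C. \]
\end{lem}

\begin{proof}
Put $\delta(z)=\dist(z,\C\setminus X)$ and $\Lambda=\max_{|z|\le3}|f'(z)|$. For
$z\in D_2(0)$ with $f(z)\in X$, we have $z\in X$ and, by \eqref{eq:koebe},
\[ q(z):=\frac{\rho(z)}{\rho(f(z))}\le 4\,\frac{\delta(f(z))}{\delta(z)}. \]
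Set $q=0$ on the rest of $D_2(0)$. Then $q$ is continuous, because at a point with
$f(z)\in\partial X$ we have $\delta(f(z))=0$, while $\delta(z)>0$ by
\eqref{eq:invariance}.

Next we bound $q(z)$ when $f(z)\in X$. If $\delta(z)\ge1$, then $q(z)\le16$. If
$\delta(z)<1$, let $z'$ be a point of $\C\setminus X$ nearest to $z$. Then $|z'|<3$, so
$f(z')\notin X$ by \eqref{eq:invariance}. Hence
$\delta(f(z))\le|f(z)-f(z')|\le\Lambda\delta(z)$, and $q(z)\le4\Lambda$. So the function
$v=\log\max(q,|f'|)$ satisfies
\begin{equation}\label{eq:vbound}
 \log|f'|\le v\le\log(16+4\Lambda)\qquad\text{on $D_2(0)$.}
\end{equation}

This function is subharmonic. Indeed, it is upper semicontinuous. On the open set
$G=\{q>|f'|\}$, which is the set where $\rho>f^*\rho$, we have
$v=\log\rho-\log(\rho\circ f)$, and so
\[ \Delta v=\rho^2-(f^*\rho)^2>0. \]
At every other point, $v$ equals its subharmonic minorant $\log|f'|$, and therefore
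satisfies the sub-mean value inequality.

Fix a smooth function $\chi\ge0$ with compact support in $D_2(0)$ and $\chi=1$ on $\D$.
As $\Delta v$ is a positive measure,
\[ \int_{G\cap\D}\bigl(\rho^2-(f^*\rho)^2\bigr)\le\langle\Delta v,\chi\rangle
   =\int v\,\Delta\chi. \]
Since $\log|f'|$ is locally integrable, \eqref{eq:vbound} bounds the last integral
independently of $X$.
\end{proof}

\section{Bounded orbits}\label{sec:bounded}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Suppose that a point $w$ of a wandering domain $W$ has a bounded orbit. After
conjugating by a dilation, we may assume that $|w_n|\le1/2$ for all $n$. Let $C$ be the
constant of Lemma~\ref{lem:area}.

By \eqref{eq:constant}, the iterates are bounded on each Jordan curve in $W_n$, and
hence inside it. So $W_n$ is simply connected. Fix $s\in(0,1)$, and let $B_n$ be the
image of $D_s(0)$ under a conformal map $\D\to W_n$ that sends $0$ to $w_n$. The Schwarz
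lemma gives $f(B_n)\subset B_{n+1}$. The $W_n$ are disjoint and the $w_n$ are bounded,
so $\dist(w_n,\partial W_n)\to0$. Thus $\diam B_n\to0$ by Koebe's distortion theorem.

\begin{claim}
For all large $n$, the map $f$ is injective on $B_n$.
\end{claim}

It suffices to show this along any subsequence for which $w_n$ converges, say to $a$.
Near $a$ we can write $f=f(a)+h^p$ with $h$ univalent and $p\ge1$. For large $n$, this
formula holds on $B_n$, and $f(a)\notin W_{n+1}$. Then $z-f(a)$ has a holomorphic $p$-th
root $g$ on $W_{n+1}$. On the connected set $B_n$, the univalent function $h$ is a
constant multiple of $g\circ f$. This proves the claim.

\smallskip
Choose $N$ such that, for $n\ge N$, the set $B_n$ lies in $\D$ and $f$ is injective on
it. Put $E=\bigcup_{n\ge N}B_n$. Since the $W_n$ are disjoint, $f$ maps $E$ injectively
into $E\setminus B_N$. Now consider the decreasing sequence of open sets
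\begin{equation}\label{eq:Xm}
 X_m=\bigl\{z\in\C:\ |f^k(z)|<3+2^{k-m}\ \text{ for }0\le k\le m\bigr\},\qquad m\ge0.
\end{equation}
They lie in $D_4(0)$, and their components are simply connected by the maximum
principle. They satisfy \eqref{eq:invariance}, because $f(z)\in\overline{X_m}$ implies
$|f^k(z)|\le3+2^{k-1-m}$ for $1\le k\le m$. Finally, $\overline E$ is a forward
invariant subset of $\overline{\D}$, and hence a compact subset of $X_m$. So
$\rho_m:=\rho_{X_m}$ is bounded on $E$. A change of variables and Lemma~\ref{lem:area}
give
\begin{equation}\label{eq:telescope}
 \int_{B_N}\rho_m^2\le\int_E\rho_m^2-\int_{f(E)}\rho_m^2
  =\int_E\bigl(\rho_m^2-(f^*\rho_m)^2\bigr)\le C.
\end{equation}

Let $z\in B_N$. A disc about $z$ that lies in every $X_m$ is contained in $F(f)$, as the
iterates are bounded there, and hence in $W_N$. Thus
$\lim_m\dist(z,\partial X_m)\le\dist(z,\partial W_N)$, and \eqref{eq:koebe} shows that
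$\liminf_m\rho_m(z)\ge\rho_{W_N}(z)/4$. By Fatou's lemma and \eqref{eq:telescope},
\[ \frac{4\pi s^2}{1-s^2}=\int_{B_N}\rho_{W_N}^2\le16\,C. \]
As $C$ does not depend on $s$, this is false for $s$ close to $1$.
\end{proof}

\section{Unbounded orbits}\label{sec:unbounded}

In this section, $f$ is a transcendental entire function, and $A$ is a closed set that
has at least two points and contains $S(f)\cup f(A)$. We put $U=\C\setminus A$, and
suppose that $w$ is a point of a wandering domain $W$ whose orbit lies in $U$. The index
$n$ runs through a subsequence along which
\[ w_n\to a\in\C\cup\{\infty\}\qquad\text{and}\qquad w_{n+1}\to b\in\C. \]

\begin{lem}\label{lem:normal}
If $z_n\in U$ and $d_U(w_n,z_n)$ is bounded, then $f(z_n)\to b$.
\end{lem}

\begin{proof}
It is enough to show that every subsequence has a further subsequence along which
$f(z_n)\to b$. Let $\pi_n\colon\D\to U$ be a universal covering of the component
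containing $w_n$, with $\pi_n(0)=w_n$. Then $z_n=\pi_n(t_n)$, where $\sup|t_n|<1$.

The sets $f^{-m}(U)$ decrease with $m$, and $f$ is a covering over $U$. Lifting $n$
times, we obtain holomorphic maps $\psi_n\colon\D\to f^{-n}(U)$ with
$f^n\circ\psi_n=\pi_n$ and $\psi_n(0)=w$. They omit $A$, so by Montel's theorem we may
assume that they converge locally uniformly to a holomorphic map $\psi$. If $\psi$ is
nonconstant, then the domain $\psi(\D)$ lies in every $f^{-m}(U)$ by Hurwitz's theorem,
and hence in $F(f)$ by Montel's. So $\psi(\D)\subset W$, whether or not $\psi$ is
constant.

Thus the points $\psi_n(t_n)$ eventually lie in a compact subset of $W$. By
\eqref{eq:constant}, we conclude that $f(z_n)=f^{n+1}(\psi_n(t_n))\to b$.
\end{proof}

Part (a) of the following consequence is classical \cite{Bak70}. The use of a circular
arc in part (b) comes from \cite[Section~5]{MR13}.

\begin{cor}\label{cor:limits}
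\textup{(a)} If $a\ne\infty$, then $a\in A$.

\textup{(b)} If $a=\infty$, then for all $\eps>0$ and $c\in(0,1)$ there are arbitrarily
large $x\in A$ such that $|f(z)-b|\le\eps$ for some $z\in D_{c|x|}(x)$.
\end{cor}

\begin{proof}
If $a\in U$, pick a point $z$ in the same component of $U$ with $f(z)\neq b$. The
constant sequence $z_n=z$ contradicts Lemma~\ref{lem:normal}.

Now let $a=\infty$, and suppose that (b) fails for some $\eps$ and $c$. For large $n$ we
have $|f(w_n)-b|<\eps$, whereas the maximum of $|f|$ on the circle $\{|z|=|w_n|\}$ tends
to infinity. Follow this circle from $w_n$ to the first point $z_n$ with
$|f(z_n)-b|=\eps$, and call the resulting arc $\gamma_n$.

If $z\in\gamma_n$ and $x\in A$ satisfied $|z-x|<c|w_n|/2$, then we would have
$|x|>|w_n|/2$ and $z\in D_{c|x|}(x)$. For large $n$, this is excluded by our assumption.
So $\dist(\gamma_n,A)\ge c|w_n|/2$, and \eqref{eq:koebe} gives
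$d_U(w_n,z_n)\le8\pi/c$. Again Lemma~\ref{lem:normal} is contradicted.
\end{proof}

\section{Application to real functions}\label{sec:real}

It remains to find a suitable set $A$. The computation below is essentially that of
\cite[Lemma~1]{EL92} and \cite[Theorem~6.1]{MR13}.

\begin{lem}\label{lem:real}
Let $f$ be as in Theorem~\ref{thm:main}, and put
$A=S(f)\cup f(S(f))\cup\overline{f^2(\R)}$. Then $A$ is an infinite closed subset of
$\R$ with $f(A)\subset A$. There is $c\in(0,1)$ such that, for all sufficiently large
$x\in A$,
\begin{equation}\label{eq:growth}
 |f(x)|>|x|\qquad\text{and}\qquad |f|>|x|^{1/2}\ \text{ on }D_{c|x|}(x).
\end{equation}
\end{lem}

\begin{proof}
The first assertion is immediate. Choose $R>\max(1,|f(0)|)$ with $S(f)\subset D_R(0)$.
Let $I$ be one of the half-lines $\pm[0,\infty)$, and suppose that $f$ is unbounded on
$I$. For large $x\in I$, the maximum of $|f|$ between $0$ and $x$ exceeds $R$. It is
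attained neither at $0$ nor at a critical point, and hence is attained at $x$. So $|f|$
eventually increases along $I$, and $f$ tends to $+\infty$ or to $-\infty$ there.

Let $x\in I$ be so large that $L:=\log|f(x)|>2\log R$. By
Proposition~\ref{prop:EL}(a), a branch of $\log f$ near $x$ has a univalent inverse on
the disc of radius $L/2$ about $\log f(x)$. Koebe's one-quarter theorem shows that
\[ |f|>|f(x)|^{1/2}>R\quad\text{on }D_\ell(x),\qquad\text{where }\
   \ell=\frac L8\cdot\frac{|f(x)|}{|f'(x)|}. \]
This disc cannot contain $0$, so $\ell\le|x|$. In other words,
$|xf'(x)/f(x)|\ge L/8$, which is eventually at least $2$. Integrating, we see that
$|f(x)/x|\to\infty$ along $I$. On the other hand, \eqref{eq:sector} says that
$\ell\ge|x|/(8K)$. Thus \eqref{eq:growth} holds for all large $x\in I$, with
$c=\min(1/2,1/(8K))$.

To finish, we check that $A\cap I$ is bounded if $f$ is bounded on $I$. By symmetry, let
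$I=[0,\infty)$. On the other half-line, $f$ is bounded or tends to $+\infty$ or to
$-\infty$. So $f(\R)$ is bounded above or bounded below. In the first case
$f^2(\R)\subset f(\R)$ is bounded above, and in the second case $f^2(\R)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $w$ lies in a wandering domain. Its orbit is unbounded by
Theorem~\ref{thm:bounded}, and does not tend to infinity by
Proposition~\ref{prop:EL}(b). Take $A$ and $c$ from Lemma~\ref{lem:real}, and choose
$M>\liminf|w_n|$ such that \eqref{eq:growth} holds for all $x\in A$ with $|x|\ge M$.

There are infinitely many $n$ with $|w_n|\ge M>|w_{n+1}|$. For these, $w_n\notin A$ by
\eqref{eq:growth}. As $A$ is forward invariant, the whole orbit avoids $A$. Pass to a
subsequence of these $n$ along which $w_n\to a$ and $w_{n+1}\to b$, so that
$|b|\le M\le|a|\le\infty$.

If $a$ is finite, then $a\in A$ by Corollary~\ref{cor:limits}(a), and
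$|f(a)|=|b|\le|a|$ contradicts the first inequality in \eqref{eq:growth}. If $a=\infty$,
then Corollary~\ref{cor:limits}(b) contradicts the second.
\end{proof}

\section{Further results}\label{sec:further}

\subsection*{Uniformly escaping singular values}
Here no area argument is required.

\begin{proof}[Proof of Theorem~\ref{thm:escaping}]
The set $S=S(f)$ is compact and nonempty, and each bounded set meets only finitely many
of the sets $f^k(S)$. Hence $\bigcup_{k\ge0}f^k(S)$ is closed and unbounded. It is
contained in $A$, so we may replace $A$ by this union. Then every point of $A$ escapes.

Let $w$ lie in a wandering domain. By Proposition~\ref{prop:EL}(b), its orbit avoids $A$
and has a finite limit point $b_0=\lim w_{n_j}$. By a diagonal argument, we may assume
that $w_{n_j-k}\to b_k\in\C\cup\{\infty\}$ for each $k\ge0$. If all $b_k$ were finite,
they would lie in $A$ by Corollary~\ref{cor:limits}(a). Then
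$b_0=f^k(b_k)\in\bigcup_{i\ge k}f^i(S)$ for every $k$, which is impossible. So there is
a subsequence along which $w_n\to\infty$ and $w_{n+1}\to b\in\C$.

By Corollary~\ref{cor:limits}(b) and the hypothesis of the theorem, $b\notin S$. Let $D$
be a disc about $b$ whose closure misses $S$. Since $f$ is a covering over a larger
disc, the components of $f^{-1}(D)$ are bounded, and only finitely many of them meet any
bounded set. Also $A\cap f^{-1}(D)$ is bounded, because only finitely many $f^k(S)$ meet
$D$. Hence, for large $n$, the branch $\phi_n$ of $f^{-1}$ on $D$ with
$\phi_n(w_{n+1})=w_n$ takes values in $U=\C\setminus A$.

Fix $b'\in D\setminus\{b\}$ and put $z_n=\phi_n(b')$. By Pick's theorem,
$d_U(w_n,z_n)\le d_D(w_{n+1},b')$ is bounded. But $f(z_n)=b'$, contrary to
Lemma~\ref{lem:normal}.
\end{proof}

\subsection*{Covering maps of Riemann surfaces}
The proof of Lemma~\ref{lem:normal} also yields the general result
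\cite[Theorem~4.1]{MR13} on which the original proofs rest, without any estimates on
densities.

\begin{prop}
Let $U$ be a hyperbolic Riemann surface, possibly disconnected, and let
$f\colon U'\to U$ be a holomorphic covering, where $U'\subset U$ is open. Let $W$ be a
domain with $f^n(W)\subset U'$ for all $n\ge0$, let $w\in W$, and put $w_n=f^n(w)$. Then
\[ \liminf_{n\to\infty} d_U(w_n,U\setminus f^n(W))>0. \]
If $D\subset U$ is open and $d_U(w_{n+1},U\setminus D)\to\infty$ along a subsequence,
then also $d_U(w_n,U\setminus f^{-1}(D))\to\infty$ along this subsequence.
\end{prop}

\begin{proof}
Define $\pi_n$ and $\psi_n$ as in the proof of Lemma~\ref{lem:normal}. By Pick's
theorem, all $\psi_n$ map a fixed disc about $0$ into $W$. Applying $f^n$ gives the
first statement.

If the second fails, then along a further subsequence there are points
$z_n=\pi_n(t_n)\notin f^{-1}(D)$ with $\sup|t_n|<1$. The $\psi_n$ form a normal family by
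Pick's theorem, so we may assume that they converge. As before, Hurwitz's theorem shows
that the points $\psi_n(t_n)$ eventually lie in a compact subset of the component $W'$
of the interior of $\bigcap_m f^{-m}(U)$ that contains $w$. By Pick's theorem for
$f^{n+1}\colon W'\to U$, the distances $d_U(w_{n+1},f(z_n))$ are bounded. Hence
$f(z_n)\in D$ for large $n$, a contradiction.
\end{proof}

\end{document}
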